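\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\HTP}[1]{\mathit{HTP}(#1)}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Units and the Hilbert's-Tenth-Problem Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a set $V$ of primes, let $\HTP{\Z[V^{-1}]}$ consist of the integer
polynomials having a zero in $\Z[V^{-1}]$. Kramer and Miller found a
computably enumerable set $U$ of primes, with complement $\Ubar$, such that
$\HTP{\Z[\Ubar^{-1}]}$ computes $\emptyset''$ and hence lies a full jump above
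$\HTP{\Z[U^{-1}]}$. We give a short proof of their theorem using only the
equations $(mX+a)Y=1$. The arithmetic required is the Chinese Remainder
Theorem and Dirichlet's theorem, and there is no priority argument. The same
equations yield Miller's theorem that every Turing degree contains an
HTP-complete set.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Hilbert's Tenth Problem asked for a method of telling whether a polynomial with
integer coefficients has a zero in the integers. By the work of Davis, Putnam,
Robinson and Matiyasevich \cite{DPR61,M70}, this task is exactly as hard as the
Halting Problem $\emptyset'$. The same question can be put to any subring of
$\Q$. Each subring has the form $R_V=\Z[V^{-1}]$ for a unique subset $V$ of the
set $\P$ of primes, and we write
$$\HTP{R_V}=\set{f\in\Z[X_1,X_2,\ldots]}{f\text{ has a zero in }R_V}.$$
The map $V\mapsto\HTP{R_V}$ is called the \emph{HTP operator}.

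The main theorem of Kramer and Miller \cite[Theorem 5.1]{KM19} shows that this
operator can send Turing-equivalent sets a full jump apart. It provides a
computably enumerable (c.e.) set $U\subseteq\P$ such that $\HTP{R_{\Ubar}}$,
where $\Ubar=\P-U$, computes the set $\Fin$ of indices of finite c.e.\ sets.
It follows that $\HTP{R_U}'\equiv_T\HTP{R_{\Ubar}}$. Our purpose is to prove
this theorem more simply.

The proof in \cite{KM19} assigns to the $e$-th c.e.\ set a conic $X^2+q_eY^2=1$.
Its nontrivial points are studied by means of quadratic reciprocity and the
class group of $\Q(\sqrt{-q_e})$, and its trivial points are excluded by the
Four Squares Theorem. Inverting one prime creates points on many of these conics
at once, so $U$ is built by a priority construction. This still leaves finitely
many unwanted primes for each conic. They are removed using the existential
definability in $\Q$ of integrality at a prime, which goes back to Julia
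Robinson \cite{R49} (see \cite[Proposition 5.4]{EMPS17}). Miller
\cite[Theorem 4.1]{M22} later used the same conics to code the jump of an
arbitrary set. He fixes in advance an array of primes, each of which helps its
own conic and avoids a long initial segment of the others. His argument, the
closest to ours, again needs priorities and Robinson's theorem.

We make two changes. First, we replace the conics by the equations $(mX+a)Y=1$,
which say that some unit of the ring is congruent to $a$ modulo $m$. The units of
$R_V$ are generated by $-1$ and $V$, so there is almost nothing to analyze.
Second, we choose the equations and the primes alternately. Each new modulus is
made to have a unit group too large for the earlier primes to generate, and each
new prime is made congruent to $1$ modulo all the moduli so far, except its own.
Then no prime affects any equation but its own, and $U$ can be defined in one
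line. From \cite{KM19,M22} we retain the plan of using one equation for each
index, and the use of Dirichlet's theorem to supply primes for it. The second
change is in the spirit of the well-known construction of the random graph from
quadratic residues of primes; see \cite{C97}.

Recent preprints offer another route. Following the announcement in \cite{O26}
that $\HTP{\Q}$ is undecidable, diophantine definitions of $\Z$ in $\Q$ have been
given in \cite{BB26,CFFGPT26}, and these extend to all subrings of $\Q$
\cite[Corollary 1.1]{BB26b}. Together with \cite{DPR61,M70}, such a definition
lets a polynomial assert that some prime from a given c.e.\ set is invertible,
and the theorem of Kramer and Miller follows quickly. That route places the
difficulty in deep results on elliptic curves and heights. Our proofs use neither
those results nor \cite{DPR61,M70}.

\section{Subrings of the Rationals}
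\label{sec:subrings}

Polynomials, primes and rational numbers are coded by natural numbers in the
usual way, so that $R_V\equiv_T V$. We write $W_e$ for the $e$-th c.e.\ set,
$\Fin=\set{e}{W_e\text{ is finite}}$, and
$A'=\set{e}{\Phi_e^A(e)\text{ halts}}$ for the jump of $A$. The notation
$A\leq_1 B$ means that $A$ is the preimage of $B$ under a computable injection.
We fix a computable bijection $(e,n)\mapsto\la e,n\ra$ from $\N^2$ onto $\N$ with
$e\leq\la e,n\ra$, such as Cantor's.

Two textbook facts about the jump will be used. The first is that
$\Fin\equiv_T\emptyset''$ \cite[Theorem IV.3.2]{S87}. The second is the Jump
Theorem \cite[Theorem III.2.3]{S87}: $A$ is c.e.\ in $B$ if and only if
$A\leq_1 B'$, and $A\leq_T B$ if and only if $A'\leq_1 B'$. The following bounds
are also standard.

\begin{lemma}
\label{lemma:bounds}
Every $V\subseteq\P$ satisfies $V\leq_T\HTP{R_V}\leq_1 V'$. If $V$ is c.e., then
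so is $\HTP{R_V}$.
\end{lemma}

\begin{proof}
A prime $p$ lies in $V$ exactly when $pX-1$ has a zero in $R_V$. From any
enumeration of $V$ we can list the elements of $R_V$ and search among them for
zeros of polynomials. So $\HTP{R_V}$ is c.e.\ in $V$, and is c.e.\ if $V$ is.
\end{proof}

\section{Number Theory}
\label{sec:numbers}

Apart from the Chinese Remainder Theorem, the one result we quote in this section
is Dirichlet's theorem: if $a$ and $m\geq1$ are coprime integers, then infinitely
many primes are congruent to $a$ modulo $m$ \cite[Chap.\ VI, \S4]{S73}. We begin
with the obstruction that will keep our equations from having solutions.

\begin{lemma}
\label{lemma:units}
Let $m\geq2$ and $a$ be integers, and let $V$ be a set of primes not dividing
$m$. Suppose that a subgroup $H$ of $(\Z/m\Z)^\times$ contains the residues of
$-1$ and of all primes in $V$. If $(mX+a)Y=1$ has a solution in $R_V$, then the
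residue of $a$ lies in $H$.
\end{lemma}

\begin{proof}
The primes in $V$ are invertible modulo $m$, so reduction modulo $m$ extends to a
ring homomorphism $R_V\to\Z/m\Z$. The group of units of $R_V$ is generated by $-1$
and $V$, hence is mapped into $H$. If $(x,y)$ is a solution, then $mx+a$ is a
unit, and its image is the residue of $a$.
\end{proof}

The next proposition gives each of infinitely many equations its own infinite
supply of primes.

\begin{prop}
\label{prop:coding}
There are a computable sequence of primes $p_0<p_1<\cdots$ and a computable
sequence of distinct polynomials $f_e=(m_eX+a_e)Y-1$ such that, for every
$V\subseteq\{p_0,p_1,\ldots\}$ and every $e\in\N$,
$$f_e\in\HTP{R_V}\iff(\exists n)\ p_{\la e,n\ra}\in V.$$
\end{prop}

\begin{proof}
We define $m_s$, $a_s$ and $p_s$, in that order, by recursion on $s$.

Let $m_s$ be the product of the $s+2$ least odd primes not dividing
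$\prod_{t<s}m_tp_t$. Let $H_s$ be the subgroup of $(\Z/m_s\Z)^\times$ generated
by the $s+1$ residues
$$-1,\ p_0,\ \ldots,\ p_{s-1}.$$
The group $(\Z/m_s\Z)^\times$ is a product of $s+2$ cyclic groups of even order.
It therefore maps onto $(\Z/2\Z)^{s+2}$, and cannot be generated by $s+1$
elements. So we may let $a_s$ be the least positive integer prime to $m_s$ whose
residue lies outside $H_s$.

Now write $s=\la e,n\ra$, and recall that $e\leq s$. The moduli $m_0,\ldots,m_s$
are pairwise coprime, and $a_e$ is prime to $m_e$. By the Chinese Remainder
Theorem and Dirichlet's theorem, infinitely many primes $p$ satisfy
$$p\equiv a_e\pmod{m_e},\qquad
p\equiv1\pmod{m_i}\quad\text{for all $i\leq s$ with $i\neq e$}.$$
Let $p_s$ be the least such prime exceeding $p_0,\ldots,p_{s-1}$. This finishes
the recursion. Each choice is made by a terminating search, so the sequences are
computable, and the $f_e$ are distinct because the $m_e$ are.

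Fix $V$ and $e$. If $V$ contains a prime $p=p_{\la e,n\ra}$, then
$\bigl(\frac{p-a_e}{m_e},\frac1p\bigr)$ is a zero of $f_e$ in $R_V$. Suppose that
$V$ contains no such prime, and consider any $p_s\in V$. If $s<e$, then $p_s$ is
one of the generators of $H_e$. If $s\geq e$, then $p_s\equiv1\pmod{m_e}$, since
$s$ is not of the form $\la e,n\ra$. In both cases $p_s$ is prime to $m_e$ and its
residue lies in $H_e$. The residue of $a_e$ does not lie in $H_e$, so $f_e$ has no
zero in $R_V$ by Lemma \ref{lemma:units}.
\end{proof}

\section{Turing Inequivalence}
\label{sec:thm}

Throughout this section $p_s$ and $f_e$ are as in Proposition \ref{prop:coding}.
Since the sequence $p_0,p_1,\ldots$ is computable and increasing, we can decide
whether a given prime occurs in it, and if so at which index. We now prove the
theorem of Kramer and Miller. We obtain a $1$-reduction, a refinement whose proof
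they sketch at the end of \cite[\S5]{KM19}.

\begin{thm}
\label{thm:main}
There is a c.e.\ set $U\subseteq\P$ whose complement $\Ubar=\P-U$ satisfies
$\Fin\leq_1\HTP{R_{\Ubar}}$. Moreover,
$$\HTP{R_U}'\equiv_T\HTP{R_{\Ubar}}\equiv_T\emptyset''.$$
\end{thm}

\begin{proof}
Define $U$ by
$$\Ubar=\set{p_{\la e,n\ra}}{W_e\text{ has at most $n$ elements}}.$$
To enumerate $U$, list all primes not among the $p_s$, and list $p_{\la e,n\ra}$
as soon as $n+1$ elements have appeared in $W_e$. By Proposition
\ref{prop:coding},
$$f_e\in\HTP{R_{\Ubar}}\iff(\exists n)\ |W_e|\leq n\iff e\in\Fin,$$
so $e\mapsto f_e$ is the required $1$-reduction.

By Lemma \ref{lemma:bounds}, $\HTP{R_U}$ is c.e.\ and computes $U$. Thus
$\Ubar\leq_T\HTP{R_U}\leq_T\emptyset'$. Taking jumps, and applying the same lemma
to $\Ubar$, we get
$$\emptyset''\equiv_T\Fin\leq_T\HTP{R_{\Ubar}}\leq_T(\Ubar)'
\leq_T\HTP{R_U}'\leq_T\emptyset''.$$
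All of these sets are therefore Turing-equivalent.
\end{proof}

The proof of the main theorem is now complete. With a different choice of subset
of $\{p_0,p_1,\ldots\}$ we can also prescribe the Turing degree of the ring. The
first assertion below is Miller's theorem \cite[Theorem 4.1]{M22} that every
degree contains an \emph{HTP-complete} set, meaning a set $V$ with
$\HTP{R_V}\equiv_1V'$. The closing appeal to the Jump Theorem is taken from his
proof.

\begin{cor}
\label{cor:degrees}
For every $C\subseteq\N$ there is a set $V\subseteq\P$ with $V\equiv_T C$ and
$\HTP{R_V}\equiv_1V'\equiv_1C'$. If $C$ is c.e., then $V$ can be chosen so that
$\P-V$ is c.e.
\end{cor}

\begin{proof}
If $C$ is c.e., let $C_0\subseteq C_1\subseteq\cdots$ be a computable enumeration
of $C$ by finite sets. Otherwise put $C_n=C$ for all $n$. Let $V$ consist of those
$p_{\la e,n\ra}$ for which $\Phi_e^{C_n}(e)$ halts within $n$ steps and $C_n$
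agrees with $C$ on every number queried in this computation. Then $V\leq_T C$.
When $C$ is c.e., so is $\P-V$, because a halting computation fails the second
condition exactly when one of its queries lies in $C-C_n$.

If some $p_{\la e,n\ra}$ lies in $V$, then $e\in C'$. Conversely, if $e\in C'$,
then $p_{\la e,n\ra}\in V$ for all large $n$. Proposition \ref{prop:coding}, Lemma
\ref{lemma:bounds} and the Jump Theorem now give
$$C'\leq_1\HTP{R_V}\leq_1V'\leq_1C'.$$
In particular $C'\leq_1V'$, so $C\leq_T V$ by the Jump Theorem.
\end{proof}

If $C$ is c.e.\ and high, meaning that $C'\equiv_T\emptyset''$, then $U=\P-V$ is a
c.e.\ set with $U\equiv_T C$ and $\HTP{R_{\Ubar}}\equiv_T\emptyset''$. Kramer and
Miller obtain such a set by high permitting \cite[Corollary 5.2]{KM19}. Their
corollary also arranges that $\HTP{R_U}\equiv_T U\oplus\HTP{\Q}$, which our
argument does not address. (Granting the result of \cite{O26} that
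$\HTP{\Q}\equiv_T\emptyset'$, that clause holds for every c.e.\ set $U$, since
$\HTP{\Q}\leq_T\HTP{R_U}\leq_T\emptyset'$; see \cite[\S2]{KM19}.) It is not needed
for their reversal of Turing reducibility \cite[Corollary 5.3]{KM19}, which we
deduce as they do.

\begin{cor}
\label{cor:reversal}
Some subrings $R$ and $S$ of $\Q$ satisfy both $R<_T S$ and
$\HTP{S}<_T\HTP{R}$.
\end{cor}

\begin{proof}
Sacks \cite{S63} proved that there is a c.e.\ set $C<_T\emptyset'$ with
$C'\equiv_T\emptyset''$. Let $R=R_V$, with $V$ given by Corollary
\ref{cor:degrees} for this $C$. Let $S=R_K$ for a c.e.\ set $K\subseteq\P$ with
$K\equiv_T\emptyset'$. Then $R\equiv_T C<_T S$, while Lemma \ref{lemma:bounds}
gives $\HTP{S}\equiv_T\emptyset'<_T\emptyset''\equiv_T\HTP{R}$.
\end{proof}

\section{Questions}
\label{sec:questions}

The polynomials $f_e$ have degree two and two variables, and neither number can
be lowered. The rational zeros of a nonzero polynomial in one variable can be
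computed. A linear equation $c_1X_1+\cdots+c_kX_k=b$, with the $c_i$ not all zero,
is solvable in $R_V$ exactly when $b/\gcd(c_1,\ldots,c_k)\in R_V$. So $V$ itself
decides the solvability of equations of either kind, whereas the complement of a
c.e.\ set cannot compute $\Fin$.

Any further simplification would thus have to come from elsewhere. Dirichlet's
theorem is the only non-elementary ingredient left, and it is applied at one
point, to choose $p_s$. Is there an equally short proof of Theorem \ref{thm:main}
in which the primes come from an argument like Euclid's? One could hope to invert
all the prime factors of a suitable integer in place of the single prime $p_s$.
The difficulty is to keep every one of those factors from disturbing the other
equations.

\end{document}
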